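\documentclass[oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\RR}{\mathbb R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fill}{\operatorname{Fill}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\spn}[1]{\langle #1\rangle}

\begin{document}

\title{Internal higher categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give, for every $k$, a complete list of data and axioms for a $k$-category internal to an $\infty$-category. The list has one entry for each planar tree with marked leaves, and the structures it describes are exactly the Segal $\Theta_k$-objects. It yields the numbers of axioms predicted by Douglas and Henriques, in all dimensions; for instance a weak 4-category has 278 axioms and a weak 5-category has 1028. None of the axioms that concern composition alone can be omitted.
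\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

The aim of this paper is to say, in all dimensions at once, what the data and axioms of an internal higher category are. Douglas and Henriques~\cite{DH} wrote such lists by hand in dimensions up to three, named each entry by a small drawing called a pictogram, and used the pictograms to predict the length of the lists in higher dimensions. A list of this kind is useful only if nothing is missing from it. We prove that in every dimension the pictograms index a complete list. The structures built from one datum for each pictogram are exactly the Segal objects on Joyal's category $\Theta_k$, which underlie the homotopical models of higher categories.

Section~\ref{sec-examples} reviews the low-dimensional lists and states the results. In Section~\ref{sec-pasting} we show that the ways of partially composing a pasting diagram form a sphere. In Section~\ref{sec-internal} these spheres become the boundaries of the coherence data, and we build an internal $k$-category one pictogram at a time. In Section~\ref{sec-weak} we show that the list is finite for weak $n$-categories, and that each of its axioms without identities is independent of all the others.

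\section{Motivating examples}\label{sec-examples}

We recall the known lists, describe the pattern that they follow, and state what is true in general.

\subsection{Low-dimensional examples}

In the following counts an axiom and its mirror images are counted separately.

\subsubsection*{Dimension $1$}
A category object in a 3-category, as defined in~\cite{DH}, has two operations, three 2-morphisms, five 3-morphisms, and eight axioms. Each is named by a row of 1-cells, some of which are identities. If an ordinary 1-cell counts for one and an identity for two, these are exactly the rows of total 2, 3, 4, and 5. The continuation of this pattern is well understood. The rows without identities give Stasheff's associahedra~\cite{St}, and the others give the unital associahedra of Muro and Tonks~\cite{MT}.

\subsubsection*{Dimension $2$}
A 2-category object in a 2-category has 6 operations, 16 isomorphisms, and 43 axioms. In a bicategory object, the associator and the unit constraints for 1-cells are 2-cells of the structure itself, and the numbers become 9, 18, and 46. Both lists are indexed by 2-dimensional pasting diagrams in which some cells are identities. Douglas and Henriques predict 118 axioms for a bicategory in a 3-category.

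\subsubsection*{Dimension $3$ and beyond}
Their version of the tricategories of Gordon, Power, and Street~\cite{GPS} has 33 operations and 74 axioms. They predict 231 axioms for a tricategory in a 2-category and 725 for one in a 3-category. The only explicit list in dimension four that we know is Trimble's definition of a tetracategory, recorded in~\cite{Ho}. Batanin and Leinster~\cite{Ba1,Le} define weak $n$-categories for all $n$ by adjoining a coherence cell between every parallel pair of operations. This ensures that nothing is omitted, at the cost of infinitely many generators. Grothendieck's $\infty$-groupoids are defined in a similar way; they are shown to model spaces in the recent preprint~\cite{OA}, which proves a conjecture of Henry~\cite{He}.

\subsection{Pictograms}

By a \emph{tree} we mean a finite planar rooted tree. We write $|\theta|$ for its number of edges and $\hgt\theta$ for its height. A \emph{leaf} is an edge with no edge above it. Trees are the same as globular pasting diagrams~\cite{Ba1}: the edges at the root are the columns of the diagram, the edges above one of them are the layers stacked in that column, and so on. The linear tree with $j$ edges is the \emph{globe} $D_j$, a single $j$-cell.

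\begin{definition}
A \emph{pictogram} is a tree $\theta$ together with a set $S$ of its leaves, called marked. Its \emph{height} is $j=\hgt\theta$, its \emph{size} is $s=|\theta|+|S|$, and its \emph{degree} is $d=s-j-1$. Its \emph{arity} is the tree $\theta\smallsetminus S$ obtained by deleting the marked leaves.
\end{definition}

A marked leaf stands for an identity cell. In height at most two these are the pictograms of~\cite{DH}, and the size is their complexity plus two.

Throughout, $\cC$ is an $\infty$-category with finite limits, and all limits and fibers are homotopical. The ambient 2- and 3-categories of~\cite{DH} enter through their underlying $(\infty,1)$-categories, since the coherence data are invertible. One may also take $\cC$ to be symmetric monoidal $\infty$-groupoids, and so describe symmetric monoidal higher categories.

Let $X_0,X_1,\ldots$ be a globular object of $\cC$. Write $X\spn\theta$ for the object of pasting diagrams of shape $\theta$, an iterated fiber product of the $X_i$. Write $\partial_jX$ for the object of parallel pairs of $(j-1)$-cells, with $\partial_0X$ terminal. Let $\delta^0_j\colon X_j\to\partial_jX$ take a cell to its source and target, and let
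\[
\delta^{d}_j\colon X_j\longrightarrow\partial^d_jX
\]
be the $d$-fold iterated diagonal of $\delta^0_j$. Thus $\partial_j^dX$ is the object of $(d-1)$-spheres of $j$-cells with constant source and target. For a morphism $\beta\colon U\to\partial^d_jX$, let $\Fill(\beta)$ be the space of lifts of $\beta$ through $\delta_j^d$. When $U=X\spn\theta$, a filler is an operation of arity $\theta$ if $d=0$, a homotopy between two given operations if $d=1$, a homotopy between two given homotopies if $d=2$, and so on.

\subsection{Main results}

By a \emph{$k$-category object} we mean a functor $\Theta_k^{\op}\to\cC$ satisfying the Segal condition; see Definition~\ref{def-segal}. List the pictograms of height at most $k$ as $\pi_0,\pi_1,\ldots$ in the following way. Order the trees by number of edges, breaking ties arbitrarily, and for each tree order its pictograms by number of marks.

\begin{theorem}\label{thm-main}
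Let $k\le\omega$. The space of $k$-category objects in $\cC$ is the limit of a tower of spaces $\cdots\to\cT_1\to\cT_0\to\cT_{-1}=\ast$. If $\pi_i=(\theta,S)$ has height $j$ and degree $d$, then the fibers of $\cT_i\to\cT_{i-1}$ are as follows.
\begin{description}
\item[$0$-data] If $\pi_i$ is the unmarked globe $D_j$, the fiber is the space of objects $X_j$ equipped with a morphism to $\partial_jX$.
\item[$(d+1)$-data] Otherwise the fiber is $\Fill(\beta)$, for a morphism $\beta\colon X\spn{\theta\smallsetminus S}\to\partial^d_jX$ constructed from the earlier data.
\end{description}
The same holds for non-unital $k$-category objects, using only the unmarked pictograms.
\end{theorem}

A datum whose space of choices is empty or contractible is an \emph{axiom}. If the mapping spaces of $\cC$ are $(m-1)$-types, the pictograms of degree $m$ are axioms and those of higher degree impose nothing. For $k=m=2$ this gives 6 operations, 16 isomorphisms, and 43 axioms.

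The counts for bicategories and tricategories arise from a different truncation. For $n\ge k$, say that $X$ has \emph{level $n$} if $\delta^0_j$ is $(n-j)$-truncated for every $j\le k$. Every weak $n$-category, in the sense of Rezk~\cite{Re}, is an $n$-category object of level $n$ in spaces (Proposition~\ref{prop-complete}). Define power series by
\begin{equation}\label{eq-series}
P_0=1,\qquad P_k=\frac1{1-x^2-xP_{k-1}}.
\end{equation}

\begin{theorem}\label{thm-finite}
A $k$-category object of level $n$ is specified by one datum for each pictogram of height at most $k$ and size at most $n+1$, subject to one axiom for each pictogram of height at most $k$ and size $n+2$. All remaining data exist and are unique up to contractible choice. The number of axioms is the coefficient of $x^{n+2}$ in $P_k$.
\end{theorem}

A weak $k$-category internal to an $m$-category corresponds to the level $n=k+m-1$. The theorem then gives the Fibonacci numbers for $k=1$, the numbers 46 and 118 for $k=2$, and the numbers 74, 231, and 725 for $k=3$. These are the values predicted in the appendix of~\cite{DH}.

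\begin{theorem}\label{thm-needed}
Let $k\le n$, and let $\theta$ be a tree of height at most $k$ with $n+2$ edges. There is a structure of level $n$ in spaces that has all the data of Theorem~\ref{thm-finite} and satisfies all its axioms except the one indexed by $\theta$. In particular, the list of axioms for non-unital $k$-category objects of level $n$ is complete and irredundant.
\end{theorem}

\begin{remark}
Two things are not proved here. First, our boundaries $\beta$ are composites of homotopies. In a weak $n$-category a homotopy between cells is the same as an invertible higher cell, but we do not rewrite $\beta$ as a pasting composite of such cells. So we do not give a definition on globular sets, and we match the lists of~\cite{DH} by their pictograms without comparing the individual polygons. Second, Kelly~\cite{Ke} showed that three of the four unit axioms of a monoidal category are redundant. We do not determine which marked axioms are redundant in general.
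\end{remark}

\section{Pasting diagrams}\label{sec-pasting}

We recall the category $\Theta$, and then identify the poset of partial composites of a pasting diagram.

\subsection{Faces and degeneracies}

Write a tree as $[n](\theta_1,\ldots,\theta_n)$, where $\theta_b$ is the branch above the $b$-th edge at the root. Thus $D_0=[0]$ and $D_j=[1](D_{j-1})$. We use Berger's wreath product description~\cite{Be2}, in which all definitions are recursive in the height of the source.

\begin{definition}
The objects of $\Theta$ are trees. A morphism $[m](\varphi_1,\ldots,\varphi_m)\to[n](\theta_1,\ldots,\theta_n)$ consists of an order-preserving map $f\colon\{0,\ldots,m\}\to\{0,\ldots,n\}$ and \emph{components} $\varphi_i\to\theta_b$ for all $f(i-1)<b\le f(i)$. It is
\begin{itemize}
\item a \emph{degeneracy} if $f$ is surjective and all components are degeneracies;
\item \emph{active} if $f(0)=0$, $f(m)=n$, and all components are active;
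\item \emph{inert} if $f(i)=f(0)+i$ for all $i$, and all components are inert.
\end{itemize}
A finite family of morphisms with source $[m](\varphi_1,\ldots,\varphi_m)$ is \emph{injective} if the underlying maps are jointly injective and, for each $i$, the family of all their components with source $\varphi_i$ is injective. A \emph{face} is a morphism that by itself forms an injective family. The full subcategory on the trees of height at most $k$ is $\Theta_k$.
\end{definition}

Inert morphisms pick out subdiagrams, and active morphisms compose cells. An inert morphism from a globe to $\theta$ is a \emph{cell} of $\theta$. We use the following standard facts.

\begin{prop}[\cite{Be1,BR}]\label{prop-theta}\
\begin{enumerate}
\item Every morphism factors uniquely as a degeneracy followed by a face, and this makes $\Theta_k$ a Reedy category with degree function $|\theta|$. Faces are monomorphisms, and every degeneracy has a section, which is a face.
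\item The degeneracies with source $\theta$ correspond to the subtrees of $\theta$ containing the root. One factors through another exactly when its subtree is contained in the other's.
\item The active and the inert morphisms form a factorization system. Inert morphisms are faces, and degeneracies are active.
\item For trees $\psi$ and $\theta$, a morphism $\psi\to\theta$ is the same as a compatible family of morphisms to $\theta$ from the cells of $\psi$.
\end{enumerate}
\end{prop}

The faces of $\theta$ form a finite poset. We often denote a face by its source, and we write $\im f$ for the face occurring in the factorization of a morphism $f$. Because inert morphisms are monomorphisms, (3) implies that if a composite $gh$ is active then so is $g$.

An active morphism $g\colon\varphi\to\theta$ induces a height-preserving map $g^*$ from the edges of $\theta$ to the edges of $\varphi$. The $b$-th edge at the root goes to the $i$-th, where $f(i-1)<b\le f(i)$, and the edges above it are mapped using the component $\varphi_i\to\theta_b$. By induction, a family $(g_t)$ of active morphisms is injective exactly when the maps $g_t^*$ are jointly surjective.

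\begin{lemma}\label{lem-active}\
\begin{enumerate}
\item Let $(g_t\colon\varphi\to\theta_t)$ be an injective family of active morphisms. If $h\colon\psi\to\varphi$ is such that every $g_th$ is active, then $h$ is active.
\item A tree $\theta$ of height $j$ has exactly one active face whose source is a globe. This face $c\colon D_j\to\theta$ is the least active face of $\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $f_t$ and $u\colon\{0,\ldots,l\}\to\{0,\ldots,m\}$ underlie $g_t$ and $h$. We have $f_t(u(0))=f_t(0)$ and $f_t(u(l))=f_t(m)$ for all $t$, so $u(0)=0$ and $u(l)=m$. Consider a component $\psi_a\to\varphi_i$ of $h$. The components of the $g_t$ with source $\varphi_i$ form an injective family of active morphisms. Their composites with $\psi_a\to\varphi_i$ are components of the $g_th$, hence active. By induction on the height, $\psi_a\to\varphi_i$ is active.

(2) For an active face $g\colon\varphi\to\theta$ the map $g^*$ is surjective, so $\varphi$ has height $j$. By induction on $j$, there is exactly one active morphism from $D_j$ to any tree of height at most $j$, and it is a face when the height equals $j$. The composite $D_j\to\varphi\to\theta$ is active, so it equals $c$.
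\end{proof}

The face $c$ is the total composite of the diagram $\theta$.

\subsection{Partial composites form a sphere}

\begin{prop}\label{prop-sphere}
Let $\theta$ be a tree of height $j$ that is not a globe, and put $r=|\theta|-j-1$. The poset $Q$ of active faces of $\theta$ other than $c$ and $\theta$ has nerve homeomorphic to $S^{r-1}$, where $S^{-1}=\emptyset$.
\end{prop}

\begin{proof}
Call two edges siblings if they have the same lower vertex. For a tree $\varphi$, let $C(\varphi)$ be the convex cone of real functions on its edges that are weakly increasing, from left to right, along each set of siblings. Its interior $C^\circ(\varphi)$ consists of the strictly increasing functions. An active morphism $g\colon\varphi\to\theta$ induces a linear map $g_*\colon C(\varphi)\to C(\theta)$, namely $y\mapsto y\circ g^*$, which is injective if $g$ is a face.

We claim the following. Given a finite family of trees $\theta_t$ and points $x_t\in C(\theta_t)$, there is a unique triple consisting of a tree $\varphi$, an injective family of active morphisms $g_t\colon\varphi\to\theta_t$, and a point $y\in C^\circ(\varphi)$ with $(g_t)_*y=x_t$ for all $t$. Indeed, the $g_t^*$ must be jointly surjective and $y$ must be strictly increasing. So the values $y_1<\cdots<y_m$ of $y$ on the edges at the root must be the distinct values taken by the $x_t$ on the edges at the roots. This determines the maps underlying the $g_t$. The branch $\varphi_i$, its components, and the restriction of $y$ to it must then solve the same problem for the family of branches lying above the edges with value $y_i$. The claim follows by induction on the maximal height of the $\theta_t$.

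Applied to a single tree, the claim says that $C(\theta)$ is the disjoint union of the strata $g_*C^\circ(\varphi)$, one for each active face $g\colon\varphi\to\theta$. The closure of such a stratum is $g_*C(\varphi)$. By the claim applied to $\varphi$, and by Lemma~\ref{lem-active}(1), this closure is the union of the strata of the active faces of $\theta$ that lie below $g$.

The stratum of $c$ is the linear subspace $V\cong\RR^j$ of functions depending only on the height of an edge. Every stratum is invariant under translation by $V$. If $g\ne c$ then $\varphi$ is not a globe, so it has a pair of siblings, and $g_*C(\varphi)/V$ is a closed polyhedral cone of dimension $|\varphi|-j$ that is not a linear subspace. Such a cone meets the unit sphere in a closed ball of dimension $|\varphi|-j-1$.

The intersection of $C(\theta)/V$ with the unit sphere is therefore an $r$-ball with a regular cell structure, whose cells are the active faces other than $c$. Its interior is the cell $\theta$, so its boundary sphere has face poset $Q$. A regular cell complex is homeomorphic to the nerve of its face poset.
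\end{proof}

\begin{example}
For a row of three 1-cells, $Q$ consists of two points, the two bracketings that the associator connects. For two 2-cells side by side, $Q$ again consists of two points, the two orders of vertical composition that the switch of~\cite{DH} connects. In general a top cell of the sphere is obtained by merging two adjacent sibling edges and shuffling the edges directly above them.
\end{example}

\begin{remark}
The strata above are versions of the cells of Fox and Neuwirth~\cite{FN}, and the cones come from Berger's realization of $\Theta$ by convex cells~\cite{Be1}. Their relation to coherence goes back to Getzler--Jones~\cite{GJ} and Batanin~\cite{Ba2}; see also~\cite{AH}, and~\cite{BBP} for higher associahedra indexed by trees. We need only the homotopy type of $Q$, and no operad structure on the cells.
\end{remark}

\section{Internal $k$-categories}\label{sec-internal}

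We prove Theorem~\ref{thm-main}. The unmarked pictograms will come from the faces of a tree, and the marked ones from its degeneracies.

\subsection{The definition}

A set $\cF$ of trees is \emph{closed} if it contains the source of every face of each of its members. It then also contains their subtrees, by Proposition~\ref{prop-theta}. Let $\Theta_\cF$ be the corresponding full subcategory of $\Theta$, and let $G(\theta)$ be the poset of cells of $\theta$. For a contravariant functor $X$ on $\Theta_\cF$ we put $X_j=X(D_j)$, so that $X\spn\theta$ is the limit of $X$ over $G(\theta)^{\op}$.

\begin{definition}\label{def-segal}
An \emph{$\cF$-structure} in $\cC$ is a functor $X\colon\Theta_\cF^{\op}\to\cC$ such that $X(\theta)\to X\spn\theta$ is an equivalence for every $\theta\in\cF$. It is a \emph{$k$-category object} if $\cF$ consists of all trees of height at most $k$. \emph{Non-unital} structures are defined in the same way, using the subcategory of $\Theta_\cF$ whose morphisms are the faces.
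\end{definition}

Two formal facts will be used repeatedly. Let $J^{\triangleright}$ be a category $J$ with a terminal object $\infty$ adjoined, and let $Y$ be a diagram on it. Writing $J^\triangleright$ as a mapping cone gives
\begin{equation}\label{eq-cone}
\lim_{J^\triangleright}Y\;\simeq\;\Big(\lim_JY\Big)\times_{Y(\infty)^{|J|}}Y(\infty),
\end{equation}
where $|J|$ is the classifying space of $J$. The second fact concerns the $e$-fold diagonal $F\to F^{S^{e-1}}$ of a space $F$.

\begin{lemma}\label{lem-diagonal}
Let $\beta\colon U\to\partial_j^dX$. Every fiber of the $e$-fold diagonal of $\Fill(\beta)$ has the form $\Fill(\beta')$ for a morphism $\beta'\colon U\to\partial_j^{d+e}X$.
\end{lemma}

\begin{proof}
The map $\Fill(\beta)\to\ast$ is a base change of $\Map(U,\delta^d_j)$. Diagonals commute with base change and with $\Map(U,-)$, and the $e$-fold diagonal of $\delta_j^d$ is $\delta_j^{d+e}$.
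\end{proof}

\subsection{Boundaries are spheres}

Fix a tree $\theta$ of height $j$ that is not a globe, and put $r=|\theta|-j-1$. Let $P$ be its poset of proper faces. For a subposet $W\subset P$ we write $X(W)$ for the limit of $X$ over $W^{\op}$.

\begin{prop}\label{prop-boundary}
Let $X$ be an $\cF$-structure, unital or not, where $\cF$ contains all proper faces of $\theta$. There is a pullback square
\[
\begin{array}{ccc}
X(P)&\longrightarrow&X_j\\
\downarrow&&\downarrow{\scriptstyle\delta^r_j}\\
X\spn\theta&\xrightarrow{\ \beta_\theta\ }&\partial_j^rX
\end{array}
\]
whose left side is restriction to the cells of $\theta$.
\end{prop}

\begin{proof}
Let $A\subset P$ be the set of active faces, which is closed upward, and let $O$ be its complement.

\emph{Faces that are not active.} Let $I\subset O$ be the set of proper inert faces. Sending a face to the inert part of its active--inert factorization defines a left adjoint to the inclusion $I\subset O$. The inclusion is therefore cofinal, and $X(O)\simeq X(I)$. Since $\theta$ is not a globe, $G(\theta)\subset I$. For $\iota\in I$, the elements of $G(\theta)$ below $\iota$ are the cells of $\iota$. So the Segal conditions say that $X|_{I^{\op}}$ is the right Kan extension of its restriction to $G(\theta)^{\op}$. Hence
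\begin{equation}\label{eq-outer}
X(O)\simeq X\spn\theta.
\end{equation}
Denote this object by $B$.

\emph{Active faces.} For $\varphi\in A$, let $P_\varphi$ be the set of faces of $\theta$ below or equal to $\varphi$, and put $O_\varphi=O\cap P_\varphi$. By Lemma~\ref{lem-active}(1), $O_\varphi$ is the set of faces of $\varphi$ that are not active as faces of $\varphi$. Define a diagram $Y\colon A^{\op}\to\cC_{/B}$ by
\[
Y(\varphi)=X(O\cup P_\varphi)\simeq B\times_{X(O_\varphi)}X(\varphi).
\]
Regard the downward closed subsets of $P$ as subobjects of the terminal presheaf of spaces on $P$. Then $P$ is the colimit, under $O$, of the subobjects $O\cup P_\varphi$. Indeed, at a point of $O$ all these presheaves are contractible, and at $\psi\in A$ the colimit is the nerve of $\{\varphi\in A:\varphi\ge\psi\}$, which has a least element. Therefore $X(P)$ is the limit of $Y$ in $\cC_{/B}$.

Suppose $\varphi\neq c$. Then $\varphi$ is not a globe, by Lemma~\ref{lem-active}(2). Equation~\eqref{eq-outer} for $\varphi$, together with the Segal condition for $\varphi$, shows that $X(\varphi)\to X(O_\varphi)$ is an equivalence. So $Y(\varphi)$ is terminal in $\cC_{/B}$. For $\varphi=c$, the set $O_c$ consists of all proper faces of $D_j$, and so $Y(c)=B\times_{\partial_jX}X_j$.

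Finally $A^{\op}=(Q^{\op})^\triangleright$, with cone point $c$. Formula~\eqref{eq-cone}, applied in $\cC_{/B}$, gives
\[
X(P)\simeq B\times_{Y(c)^{|Q|}}Y(c).
\]
By Proposition~\ref{prop-sphere}, $|Q|\cong S^{r-1}$. The morphism $Y(c)\to Y(c)^{|Q|}$ is thus a base change of $\delta^r_j$, and hence so is $X(P)\to B$.
\end{proof}

\subsection{$k$-categories are built from pictograms}

We use Reedy induction in the following form. Let $\cF$ be a finite closed set of trees, and let $\theta\notin\cF$ have all its proper faces in $\cF$, so that $\cF\cup\{\theta\}$ is closed. For a functor $X$ on $\Theta_\cF^{\op}$, let $L$ be the colimit of the objects $X(\tau)$ over the poset of proper subtrees $\tau\subset\theta$. There is a canonical morphism $L\to X(P)$.

\begin{prop}[{\cite[A.2.9.14--A.2.9.16]{Lu}}]\label{prop-reedy}
If $X$ takes values in an $\infty$-category with limits and colimits, then the space of extensions of $X$ to $\cF\cup\{\theta\}$ is the space of factorizations $L\to X(\theta)\to X(P)$ of the canonical morphism. The same holds for functors on the subcategory of faces, with $L$ replaced by the initial object.
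\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The Yoneda embedding is fully faithful and preserves limits. So $\cF$-structures in $\cC$ are the $\cF$-structures in presheaves on $\cC$ whose objects $X_j$ are representable, and we may use Proposition~\ref{prop-reedy}.

Each initial segment $\cF$ of our ordering of the trees is finite and closed, because proper faces have fewer edges. The space of $k$-category objects is the limit of the spaces of $\cF$-structures. It remains to fix an $\cF$-structure $X$ and to analyze, naturally in $X$, its space of extensions to the next tree $\theta$. Let $j$ be the height of $\theta$.

\emph{Globes.} If $\theta=D_j$ then $X(P)=\partial_jX$, and the Segal condition for $\theta$ is vacuous. For $j=0$ the object $L$ is initial, and an extension is a choice of $X_0$. For $j>0$ we have $L=X_{j-1}$, mapping diagonally to $\partial_jX$. An extension then consists of an object $X_j$ over $\partial_jX$, followed by a filler for the diagonal $X_{j-1}\to\partial_jX$. These are the data prescribed for the unmarked and the marked globe.

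\emph{Other trees.} Put $B=X\spn\theta$ and $r=|\theta|-j-1$. For an object $U$ over $B$, let
\[
\Gamma(U)=\Map_{/B}\big(U,X(P)\big).
\]
By Proposition~\ref{prop-boundary}, $\Gamma(U)$ is the space of fillers of the composite $U\to B\to\partial_j^rX$.

Regard $L$ as an object over $B$ by way of $X(P)$. The canonical morphism is then a point $\gamma\in\Gamma(L)$. A factorization $L\to X(\theta)\to X(P)$ satisfies the Segal condition exactly when $X(\theta)$ is terminal over $B$. So the space of extensions is the fiber over $\gamma$ of the restriction map
\begin{equation}\label{eq-fiber}
\Gamma(B)\longrightarrow\Gamma(L).
\end{equation}
In the non-unital case $\Gamma(L)$ is contractible. The space of extensions is $\Gamma(B)=\Fill(\beta_\theta)$, and the proof is complete.

\emph{Marked leaves.} A proper subtree $\tau\subset\theta$ omits a nonempty set $S$ of leaves of $\theta$. The tree $\theta\smallsetminus S$ is the smallest one that contains $\tau$ and is obtained from $\theta$ by deleting leaves. The trees $\theta\smallsetminus S$ with $S\ne\emptyset$ are therefore cofinal among the proper subtrees, and
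\[
\Gamma(L)\simeq\lim_{S\neq\emptyset}\Gamma_S,\qquad\text{where }\ \Gamma_S=\Gamma\big(X\spn{\theta\smallsetminus S}\big).
\]
The spaces $\Gamma_S$ depend covariantly on $S$.

Let $\cS$ be a downward closed set of nonempty sets of leaves. Write $\Gamma_\cS$ for the limit of the $\Gamma_S$ over $\cS$, and $\Phi(\cS)$ for the fiber of $\Gamma(B)\to\Gamma_\cS$ over the image of $\gamma$. When $\cS$ is empty, $\Phi(\cS)=\Fill(\beta_\theta)$ is the datum prescribed for the unmarked pictogram $\theta$. When $\cS$ contains all nonempty sets of leaves, $\Phi(\cS)$ is the fiber of~\eqref{eq-fiber}. We pass from one extreme to the other by adjoining the sets $S$ in the chosen order.

Let $\cS'=\cS\cup\{S\}$ be one such step. The nerve of $\cS'$ is obtained from that of $\cS$ by attaching a cone on the poset of nonempty proper subsets of $S$, which is a sphere of dimension $|S|-2$. By~\eqref{eq-cone}, the map $\Gamma_{\cS'}\to\Gamma_\cS$ is a base change of the $(|S|-1)$-fold diagonal of $\Gamma_S$.

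A point of $\Phi(\cS)$ determines two points in a single fiber of this map, one coming from $\Gamma(B)$ and the other from $\gamma$. Its lifts to $\Phi(\cS')$ are the paths between them. So every fiber of $\Phi(\cS')\to\Phi(\cS)$ is a fiber of the $|S|$-fold diagonal of $\Gamma_S$. By Lemma~\ref{lem-diagonal}, it is the space of fillers of a morphism
\[
X\spn{\theta\smallsetminus S}\longrightarrow\partial_j^{\,r+|S|}X.
\]
Since $r+|S|$ is the degree of $(\theta,S)$, this is the datum prescribed for that pictogram.

These constructions are natural in $X$. The spaces $\Phi(\cS)$ therefore assemble into the stages of a tower over the space of $\cF$-structures, as required.
\end{proof}

\begin{remark}
Reedy towers whose layers are total fibers of cubes were used by G\"oppl and Weiss~\cite{GW} to study maps between operads. In our setting the cube explains the rule of~\cite{DH} that an identity cell counts for one more than an ordinary cell: each marked leaf raises the dimension of the sphere by one.
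\end{remark}

\section{Weak $n$-categories}\label{sec-weak}

We now truncate the tower, and then show that its unmarked axioms are independent.

\subsection{Finitely many pictograms suffice}

\begin{proof}[Proof of Theorem~\ref{thm-finite}]
Restrict the 0-data in Theorem~\ref{thm-main} to those for which $\delta^0_j$ is $(n-j)$-truncated. Taking a diagonal lowers the truncation level by one, until the morphism becomes an equivalence. Consider a pictogram of height $j$, degree $d$, and size $s$, other than an unmarked globe. The morphism $\delta_j^d$ is $(n-j-d)$-truncated, and $n-j-d=n+1-s$. So the space of fillers is empty or contractible if $s=n+2$, and contractible if $s>n+2$. Only finitely many pictograms have size at most $n+2$, and the unmarked globes all have size at most $n$. The limit of the tower is thus as described.

A pictogram of height at most $k$ is a finite sequence of branches. Each branch is either a marked leaf, of size two, or an unmarked edge carrying a pictogram of height at most $k-1$. By induction, the generating function by size is~\eqref{eq-series}.
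\end{proof}

Following Rezk~\cite{Re}, a $k$-category object in spaces is \emph{complete} if, for each $j<k$, the identity cell map $X_j\to X_{j+1}$ is an equivalence onto the union of components $X^{\mathrm{inv}}_{j+1}$ formed by the invertible cells. Complete objects model $(\infty,k)$-categories~\cite{Re,BSP}. A \emph{weak $n$-category} is a complete $n$-category object for which $\delta^0_n$ is $0$-truncated.

\begin{prop}\label{prop-complete}
Let $X$ be a complete $k$-category object in spaces, let $n\ge k$, and suppose $\delta_k^0$ is $(n-k)$-truncated. Then $X$ has level $n$. Moreover, for a pictogram of positive degree and size $s\le k+1$, a filler is the same as a family of invertible $(s-1)$-cells with prescribed source and target.
\end{prop}

\begin{proof}
We have $\partial^1_jX=\partial_{j+1}X$, and the identity cell map lies over this object. Completeness thus identifies $\delta^1_j$ with the restriction of $\delta^0_{j+1}$ to $X_{j+1}^{\mathrm{inv}}$. If $\delta^0_{j+1}$ is $(n-j-1)$-truncated, then so is $\delta_j^1$, and hence $\delta^0_j$ is $(n-j)$-truncated. The first statement follows by descending induction.

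The inclusion $X^{\mathrm{inv}}_{j+1}\subset X_{j+1}$ is a monomorphism. So for $d\ge2$ the map $\delta_j^d$ is a base change of $\delta_{j+1}^{d-1}$. By iteration, for $d\geq1$ and $j+d\le k$, the map $\delta_j^d$ is a base change of $X_{j+d}^{\mathrm{inv}}\to\partial_{j+d}X$. Finally $j+d=s-1$.
\end{proof}

Thus the associator of a weak 3-category is an invertible 2-cell, and its pentagonator and switch are invertible 3-cells, as in~\cite{DH}. A weak $n$-category is exactly a structure as in Theorem~\ref{thm-finite}, with $k=n$, that satisfies the $n$ completeness conditions.

\subsection{Every tree is needed}

The idea is to start from the strict $k$-category generated by $\theta$, replace its total composite by a space, and wrap the sphere of Proposition~\ref{prop-sphere} nontrivially around that space.

\begin{proof}[Proof of Theorem~\ref{thm-needed}]
Let $j=\hgt\theta$. Then $\theta$ is not a globe, and $r=n+1-j\ge1$. Let $\cF$ be the closed set of all trees of height at most $k$ with at most $n+2$ edges, other than $\theta$. We order the trees so that $\theta$ comes directly after $\cF$. Every pictogram of size at most $n+2$, except the unmarked pictogram $\theta$, has its tree in $\cF$. So it suffices to construct an $\cF$-structure $X$ of level $n$ for which $X(P)\to X\spn\theta$ has an empty fiber. Its restriction to faces then settles the non-unital case as well.

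\emph{The structure.} Let $K$ be the $(r-1)$-truncation of the sphere $|Q|\cong S^{r-1}$. The truncation map $\kappa\colon|Q|\to K$ is not null-homotopic. It defines a diagram of spaces on $A^{\op}=(Q^{\op})^\triangleright$, with value $K$ at $c$ and a point elsewhere. Let $E$ be its right Kan extension to $P^{\op}$. Since $A$ is closed upward, $E$ is a point on every face other than $c$.

For $\psi\in\cF$ and $f\colon\psi\to\theta$, the face $\im f$ is proper, because there is no degeneracy from $\psi$ to $\theta$. Moreover $\im(fh)\le\im f$ for every $h$. Thus $E\circ\im$ is a presheaf on the category of elements of $\Theta(-,\theta)|_{\Theta_\cF}$. It corresponds to a presheaf $X$ on $\Theta_\cF$, lying over $\Theta(-,\theta)$, with
\[
X(\psi)=\coprod_{f\colon\psi\to\theta}E(\im f).
\]

\emph{The Segal condition.} By Proposition~\ref{prop-theta}(4), we must show for each $f\colon\psi\to\theta$ that
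\begin{equation}\label{eq-check}
E(\im f)\longrightarrow\lim_{g\in G(\psi)^{\op}}E\big(\im(fg)\big)
\end{equation}
is an equivalence. Write $f=\mu\sigma$, with $\sigma\colon\psi\to\varphi$ a degeneracy and $\mu\colon\varphi\to\theta$ a face. Let $G_c$ be the set of cells $g$ of $\psi$ with $\im(fg)=c$.

Suppose $g\in G_c$. Then $\mu\sigma g$ is active, so $\mu$ is active, and $\sigma g$ is active by Lemma~\ref{lem-active}(1). On the other hand, $\sigma g$ is a degeneracy followed by a cell of $\varphi$. To see this, note that $g$ picks either a vertex of $\psi$, or an edge at the root together with a cell of the branch above it. The degeneracy $\sigma$ either collapses that edge or acts on its branch by a degeneracy, and we conclude by induction. By uniqueness of the active--inert factorization, this cell of $\varphi$ is the identity. So $\varphi$ is a globe and $\mu=c$. It follows that when $\mu\ne c$ the set $G_c$ is empty, and both sides of~\eqref{eq-check} are points.

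Suppose now that $\mu=c$. The degeneracy $\sigma\colon\psi\to D_j$ corresponds to a path of length $j$ starting at the root of $\psi$. Let $\psi'$ be the branch above the end of this path. The set $G_c$ consists of the cells $g$ for which $\sigma g$ is a degeneracy. It is closed upward in $G(\psi)$, and by induction on $j$ it is isomorphic to $G(\psi')$. The diagram in~\eqref{eq-check} is constant with value $K$ on $G_c$ and is a point elsewhere, so its limit is $K^{|G(\psi')|}$. The poset of cells of any tree $[m](\psi_1,\ldots,\psi_m)$ is contractible by induction, since its nerve is a row of the unreduced suspensions of the $|G(\psi_b)|$ joined at their poles. Hence~\eqref{eq-check} is an equivalence.

\emph{The level.} Let $i\le k$ and $f\colon D_i\to\theta$. If $\im f\neq c$, then $E\circ\im$ is a point on $f$ and on all its faces, by the preceding argument. If $\im f=c$, then $i\ge j$, and the faces of $f$ with image $c$ are those of dimension at least $j$. The part of $\delta^0_i$ lying over $f$ is then the $(i-j)$-fold diagonal of $K$. Since $K$ is $(n-j)$-truncated, this map is $(n-i)$-truncated. Any map of sets is $0$-truncated, and $n-i\ge0$. So $\delta^0_i$ is $(n-i)$-truncated.

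\emph{The failing axiom.} No cell of $\theta$ equals $c$. So there is a unique point $x\in X\spn\theta$ lying over the identity of $\theta$, regarded as the family of its cells. Apply Proposition~\ref{prop-boundary} to the set-valued structure $\Theta(-,\theta)$. Since $r\ge1$, the family of cells extends in at most one way to a compatible family indexed by $P$, and the family of all proper faces is such an extension. The fiber of $X(P)\to X\spn\theta$ over $x$ is therefore
\[
\lim_{P^{\op}}E\simeq\lim_{A^{\op}}E\simeq\ast\times_{K^{|Q|}}K,
\]
where the last step is~\eqref{eq-cone}. This is the space of null-homotopies of $\kappa$, which is empty.
\end{proof}

\appendix
\section*{Appendix. Table of data and axioms}

Table~\ref{table-counts} lists the coefficients of the series~\eqref{eq-series}. For $s\le k$ the entry includes the unmarked globe $D_s$.

\begin{table}[ht]
\begin{tabular}{c|rrrrrrr}
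size $s$ & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
$k=1$ & 2 & \textbf{3} & 5 & 8 & 13 & 21 & 34\\
$k=2$ & 3 & 7 & \textbf{18} & 46 & 118 & 303 & 778\\
$k=3$ & 3 & 8 & 24 & \textbf{74} & 231 & 725 & 2280\\
$k=4$ & 3 & 8 & 25 & 82 & \textbf{278} & 958 & 3330\\
$k=5$ & 3 & 8 & 25 & 83 & 288 & \textbf{1028} & 3735
\end{tabular}
\medskip
\caption{Pictograms of height at most $k$ and size $s$. The bold entries count the axioms of a weak $k$-category.}\label{table-counts}
\end{table}

The bold entries have a closed form. With no bound on the height, the generating function satisfies $P=1/(1-x^2-xP)$, so
\[
P=\frac{1-x^2-\sqrt{(1-x^2)^2-4x}}{2x}=1+x+3x^2+8x^3+25x^4+83x^5+289x^6+\cdots.
\]
Exactly $2n+3$ pictograms of size $n+2$ have height greater than $n$. They are the globe $D_{n+2}$, the marked globe $D_{n+1}$, and the $2n+1$ trees of height $n+1$ with $n+2$ edges. The number of axioms of a weak $n$-category is therefore the coefficient of $x^{n+2}$ in $P$, less $2n+3$.

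Of these axioms, $\frac1{n+3}\binom{2n+4}{n+2}-2n-2$ are unmarked. For $n=1,\ldots,5$ this gives 1, 8, 34, 122, and 417. By Theorem~\ref{thm-needed}, none of them can be dropped.

\end{document}
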